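\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{assum}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\real}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\zbf}{{\bf z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dst}{\mathcal{D}_*^\kappa}
\newcommand{\rdkap}{(\real^d)^\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofend}{\hfill$\square$\bigskip}

\begin{document}
\begin{center}
{\sc \Large Divergence of Kohonen's self-organizing\\ vector quantization algorithm.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
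\noindent Competitive Learning Vector Quantization (CLVQ) is the case without neighbors of Kohonen's Self-Organizing Map. Almost sure convergence theorems are known for CLVQ, sequential or distributed, and for Kohonen's algorithm with scalar data. Whether the algorithm with neighbors converges for multivariate data is a long-standing question. We answer it negatively. For the classical chain of three units and polynomial densities arbitrarily close to the uniform density on the disc, the chain almost surely straightens and then turns forever, whatever the initial state and the decreasing steps. For chains and grids of any size, we show that the algorithm is universal: with suitable data, it stays near an ordered map and follows any prescribed differential equation to any prescribed accuracy. Divergence persists under small perturbations of the data distribution, and so occurs for finite data sets too. Among invertible neighborhood functions that admit a proper equilibrium, the convergence theorem for CLVQ extends exactly to those that are constant off the diagonal.
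\end{abstract}

\section{Introduction}
On-line quantization algorithms summarize a stream of data by a few prototypes, which are corrected after each observation. In Competitive Learning Vector Quantization (CLVQ), only the prototype nearest to the observation moves. Pag\`es \cite{PAG} proved that CLVQ almost surely approaches its set of equilibria when the prototypes remain parted. Patra \cite{PAT} obtained the same conclusion for a distributed and asynchronous execution.

As recalled in \cite{PAT}, CLVQ is the simplest case of the Self-Organizing Map of Kohonen \cite{KOH}. There the prototypes are indexed by the units of a chain or a grid, and the neighbors of the winning unit move along with it. This coupling produces the ordered maps for which the method is used. It also removes the distortion from the analysis, and the proofs of \cite{PAG,PAT} rest on the distortion. Convergence of the algorithm for data of dimension at least two has remained open; see the surveys of Cottrell et al.~\cite{CFP} and Fort \cite{FOR} and, more recently, Portales et al.~\cite[Section 1]{PCP}.

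In formulas, the prototypes $w_1,\ldots,w_\kappa\in\real^d$ are updated by
\begin{equation}\label{eq:som}
w_l(t+1)=w_l(t)+\varepsilon_{t+1}\,\sigma_{il}\,\big(\zbf_{t+1}-w_l(t)\big),\qquad 1\le l\le\kappa,
\end{equation}
where $w_i(t)$ is the prototype nearest to the observation $\zbf_{t+1}$. The fixed matrix $\sigma$ is the neighborhood function. CLVQ corresponds to $\sigma=I$, and Kohonen's two-neighbor chain to $\sigma_{il}={\bf 1}_{\{|i-l|\le1\}}$.

We prove that no general convergence theorem holds for (\ref{eq:som}). Our first result, Theorem \ref{thm:cycle}, concerns the two-neighbor chain with three units in the plane. For certain polynomial densities, as close as one wishes to the uniform density on the disc,
\[
\text{the set of limit points of }\{w(t)\}_{t=0}^\infty\text{ is a nonconstant periodic orbit, a.s.}
\]
This holds from every initial state and for every step sequence with $\sum\varepsilon_t=\infty$ and $\sum\varepsilon_t^2<\infty$. The chain does organize itself: it becomes almost straight and its prototypes stay apart. It then revolves indefinitely.

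Our second result, Theorem \ref{thm:univ}, shows that the failure is confined neither to short chains nor to periodic motion. Take a chain or a rectangular grid with at least three units per side, with the nearest-neighbor function or a Gaussian function of any width. Take any smooth differential equation with a trapping ball, for instance the Lorenz system. Then there are data on which, with high probability, the algorithm stays near an ordered map forever while an affine function of its prototypes follows this equation. This second result requires small steps and an initial state in a suitable open set, and the motion it produces has small amplitude.

Section \ref{sect:som} recalls earlier work and sets out the basic properties of the algorithm. Section \ref{sect:emul} develops a general method for making it follow a given vector field. Section \ref{sect:div} contains the main results and ends with an Annex in which the proofs are collected.

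\section{Quantization and Kohonen algorithm}\label{sect:som}
\subsection{Overview}
For scalar data the theory is well developed. Cottrell and Fort \cite{CF} treated the two-neighbor chain with uniform data, Bouton and Pag\`es \cite{BP} other distributions, and Fort and Pag\`es \cite{FP} general neighborhood functions. Once the chain is ordered, the mean differential equation is cooperative. This property underlies the almost sure convergence theorems of Bena\"im et al.~\cite{BFP} and Bena\"im \cite{BEN2}.

In higher dimension, the known results are of other kinds. Ritter and Schulten \cite{RS} and Fort and Pag\`es \cite{FP} examine the local stability of particular maps. Sadeghi \cite{SAD} studies convergence in distribution. The theorems of Pag\`es \cite{PAG}, Patra \cite{PAT} and Dasgupta et al.~\cite{DMS} deal with algorithms without neighbors.

The closest negative result is due to Erwin et al.~\cite{EOS}, who showed that the mean motion is in general not a gradient flow. Heskes \cite{HES} recovers a gradient by changing the definition of the winner. Absence of a potential does not decide convergence, since the ordered scalar chain converges without one. We know of no earlier proof that (\ref{eq:som}) can fail to converge.

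\subsection{The Kohonen algorithm, basic properties}
The matrix $\sigma$ is always symmetric, with $0\le\sigma_{il}\le1$ and $\sigma_{ii}=1$. The cell $W_i(w)$ consists of the points whose nearest prototype is $w_i$, ties going to the smallest index. We write $\Dst$ for the set of $w\in\rdkap$ with pairwise distinct components. The next two assumptions are in force throughout.

\begin{assum}[Bounded data]
The observations are independent, with a law $\mu$ carried by a closed ball $\Gcal\subset\real^d$, and $w(0)\in\Gcal^\kappa$ is deterministic.
\end{assum}

\begin{assum}[Decreasing steps]\label{assum:steps}
The steps $\varepsilon_t\in(0,1)$ are deterministic, $\sum_t\varepsilon_t=\infty$ and $\sum_t\varepsilon_t^2<\infty$.
\end{assum}

By convexity $w(t)$ stays in $\Gcal^\kappa$. Let $\mathcal F_t$ be generated by $\zbf_1,\ldots,\zbf_t$, and put $\tau_t=\varepsilon_1+\cdots+\varepsilon_t$. The conditional mean of $w(t+1)-w(t)$ is $\varepsilon_{t+1}F_\mu(w(t))$, where the \emph{mean field} is
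\begin{equation}\label{eq:F}
F_{\mu,l}(w)=\sum_{i=1}^\kappa\sigma_{il}\int_{W_i(w)}(z-w_l)\,d\mu(z).
\end{equation}
For CLVQ, $-F_\mu$ is the function called $h$ in \cite{PAT}. If $\mu$ has a density, $F_\mu$ is continuous on $\Dst$ by dominated convergence.

\begin{definition}[Proper equilibrium]
A vector $w\in\Dst$ is a proper equilibrium for $\mu$ if $F_\mu(w)=0$ and the interior of every cell has positive mass.
\end{definition}

We compare distributions on $\Gcal$ through the discrepancy
\[
\Delta(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|,
\]
where $A$ ranges over intersections of at most $\kappa$ open or closed half-spaces. A nonempty cell is an intersection of at most $\kappa-1$ half-spaces, and its first moments are integrals of masses of such sets $A$. Hence
\begin{equation}\label{eq:disc}
\sup_{w\in\Gcal^\kappa}\|F_\mu(w)-F_\nu(w)\|\le C_{\Gcal,\kappa}\,\Delta(\mu,\nu).
\end{equation}
If $\nu$ has a density, every $\Delta$-neighborhood of $\nu$ contains an $L^1$-ball of densities, and so contains polynomial densities that are positive on $\Gcal$. By the theorem of Vapnik and Chervonenkis \cite{VC}, it almost surely contains the empirical measures of all sufficiently large samples from $\nu$.

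The \emph{drift} of a Lipschitz function $L$ on $\Gcal^\kappa$ at time $t$ is
\[
\varepsilon_{t+1}^{-1}\,\esp\{L(w(t+1))-L(w(t))\mid\mathcal F_t\}.
\]
For $L$ of class $C^2$ it equals $\ip{\nabla L}{F_\mu}(w(t))+O(\varepsilon_{t+1})$. We shall use the following standard facts.

\begin{lemma}\label{lem:drift}
\begin{enumerate}
\item Let $a\in\real$ and $\gamma>0$. Suppose that a.s., for all large $t$, the drift of $L$ is at most $-\gamma$ whenever $L(w(t))>a$. Then $\limsup_tL(w(t))\le a$ a.s.
\item Let $F^\star$ be continuous and without zeros on a compact set $K$, and suppose that $\|F_\mu-F^\star\|\le\frac12\min_K\|F^\star\|$ on $K$. Then, a.s. on the event that $w(t)\in K$ for all large $t$,
\begin{equation}\label{eq:div}
w(t)\text{ does not converge}\quad\text{and}\quad\liminf_{t\to\infty}\|F_\mu(w(t))\|>0.
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Convergence in the gradient case}
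The argument of Pag\`es \cite{PAG} covers slightly more than CLVQ. We record this for comparison with our results.

\begin{prop}\label{prop:grad}
Suppose that all off-diagonal entries of $\sigma$ are equal and that $\mu$ has a density. Then
\begin{equation}\label{eq:pages}
F_\mu(w(t))\to0\quad\text{a.s. on the event}\quad\Big\{\liminf_{t\to\infty}\min_{i\ne j}\|w_i(t)-w_j(t)\|>0\Big\}.
\end{equation}
\end{prop}

In particular, a counterexample to (\ref{eq:pages}) needs at least three units.

\section{General emulation of a vector field}\label{sect:emul}
\subsection{Model description}
Fix a smooth, compactly supported vector field $f$ on $\real^m$ such that
\begin{equation}\label{eq:inward}
\ip{f(x)}{x}<0\quad\text{whenever }\|x\|=1.
\end{equation}
Let $\varphi_s$ be its flow and $\Lambda$ its Lipschitz constant. We shall reproduce $f$ in the slow variables of a larger system. This strategy comes from the theory of dissipative equations; see Pol\'a\v{c}ik \cite{POL} and Vakulenko \cite{VAK}. The following elementary version suffices.

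\begin{definition}[Emulation]\label{def:emul}
Let $\eta\in(0,1)$. A vector field $F$ on an open set $\Omega\subset\real^N$ $\eta$-emulates $f$ if there are smooth functions $L_1,\ldots,L_J$ on $\Omega$, a smooth map $\Pi:\Omega\to\real^m$, an affine map $\pi:\real^N\to\real^m$, a number $c>0$ and an open set $\Ocal$ such that:
\begin{enumerate}
\item The trap $\Kcal=\{\max_jL_j\le1\}$ is compact, and $F$ is continuous and without zeros on $\Kcal$.
\item For each $j$, $\ip{\nabla L_j}{F}<0$ on $\Kcal\cap\{L_j=1\}$.
\item On $\Kcal$, $\|\Pi-\pi\|<\eta$ and $\|c^{-1}(d\Pi)F-f\circ\Pi\|<\eta$.
\item $\Ocal\subset\Kcal$, $\sup_{\Ocal}\max_jL_j<1$, and $\pi(\Ocal)\supset\{\|x\|\le1-\eta\}$.
\end{enumerate}
\end{definition}

The property is preserved by affine changes of coordinates. Since the inequalities are strict, it is also preserved by continuous perturbations of $F$ that are uniformly small on $\Kcal$. It passes from the mean field to the algorithm as follows.

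\begin{lemma}\label{lem:track}
Let $T>0$, $\eta\in(0,1)$ and $\eta'=\eta/(2+(T+1)e^{\Lambda T})$. Suppose that $\mu^\star$ is carried by $\Gcal$ and that $F_{\mu^\star}$ $\eta'$-emulates $f$, with a trap $\Kcal$ interior to $\Gcal^\kappa$. There is $\gamma>0$ with the following property. If $\Delta(\mu,\mu^\star)\le\gamma$, $\sum_t\varepsilon_t^2\le\gamma$ and $w(0)\in\Ocal$, then with probability at least $1-\eta$ the algorithm never leaves $\Kcal$, satisfies (\ref{eq:div}), and satisfies
\begin{equation}\label{eq:track}
\big\|\pi(w(t))-\varphi_{c(\tau_t-\tau_s)}\big(\pi(w(s))\big)\big\|\le\eta
\end{equation}
for all $s\le t$ such that $c(\tau_t-\tau_s)\le T$.
\end{lemma}

\subsection{Clebsch fields}
The Kohonen algorithm will supply fields of the form $\nabla V+r\nabla a$, known in fluid mechanics as Clebsch fields. They involve only three scalar functions. With two additional variables acting as a clock, the single term $r\nabla a$ can nevertheless drive the $m$ coordinates in turn.

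\begin{lemma}\label{lem:clebsch}
For every $\eta\in(0,1)$ there are polynomials $V,r,a$ on $\real^{m+2}$ such that $\nabla V+r\nabla a$ $\eta$-emulates $f$.
\end{lemma}

\subsection{Local form of the mean field}
A \emph{seed} is a probability measure $\sum_im_i\delta_{c_i}$ with $\kappa$ positive masses such that the prototypes
\[
w^\circ_l=\frac1{D_l}\sum_i\sigma_{il}m_ic_i,\qquad D_l=\sum_i\sigma_{il}m_i,
\]
are distinct and each $c_i$ is interior to $W_i(w^\circ)$. Every proper equilibrium $w^\circ$ arises from a seed: concentrate the mass of each cell at its centroid. Near $w^\circ$, the mean field of a seed is $-D(w-w^\circ)$, where $D$ multiplies the $l$-th component by $D_l$.

We modify this field by adding a little mass near the cell borders. A \emph{probe} is a triple $\xi=(i,j,z)$, with $i\ne j$, such that $w_i^\circ$ and $w_j^\circ$ are exactly the prototypes nearest to $z$. It defines a linear form and a vector on $\rdkap$:
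\[
\ell_\xi(u)=\ip{z-w_i^\circ}{u_i}-\ip{z-w_j^\circ}{u_j},\qquad
b_\xi=\big((\sigma_{il}-\sigma_{jl})(z-w_l^\circ)\big)_{1\le l\le\kappa}.
\]
The form measures the displacement of the border at $z$. The vector is the effect of moving a unit mass at $z$ from cell $j$ to cell $i$.

\begin{lemma}\label{lem:probe}
Consider a seed, finitely many probes $\xi$, and smooth functions $G_\xi$ that are nondecreasing on $[-R,R]$. Let $K\subset\rdkap$ be a compact set on which $|\ell_\xi|<R$ for every $\xi$. For small $\delta>0$ there is a compactly supported probability measure $\nu_\delta$ such that $u\mapsto F_{\nu_\delta}(w^\circ+\delta u)$ is continuous on $K$ and, uniformly on $K$,
\begin{equation}\label{eq:local}
\delta^{-1}F_{\nu_\delta}(w^\circ+\delta u)=-Du+\sum_\xi b_\xi\,G_\xi(\ell_\xi(u))+O(\delta).
\end{equation}
\end{lemma}

\section{Divergence of the Kohonen algorithm}\label{sect:div}
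\subsection{Introduction, the chain of three units}\label{sect:three}
In Subsections \ref{sect:three}--\ref{sect:cycle}, $\sigma$ is the two-neighbor chain with $\kappa=3$, $\Gcal$ is the unit disc and $\lambda$ is the uniform law on $\Gcal$. MacQueen \cite{MAC} already raised the possibility, for two means without neighbors and uniform data on a disc, of a slow and endless motion about the center. We obtain such a motion by combining neighbors with a slight twist of the density.

Let $m_i$ and $M_i$ be the mass and the first moment of the cell $W_i(w)$. For a centered law, (\ref{eq:F}) becomes
\begin{equation}\label{eq:three}
F_1=-M_3-(1-m_3)w_1,\quad F_2=-w_2,\quad F_3=-M_1-(1-m_1)w_3.
\end{equation}
Put $e_\theta=(\cos\theta,\sin\theta)$. Under $\lambda$, the variable $\ip{z}{e_\theta}$ has density $\rho(s)=\frac2\pi\sqrt{1-s^2}$. The cap $\{\ip{z}{e_\theta}>s\}$ has mass $m(s)=\int_s^1\rho$ and moment $N(s)e_\theta$, where $N(s)=\frac2{3\pi}(1-s^2)^{3/2}$. Set $R(s)=N(s)/(2(1-m(s)))$. On $[0,\frac12]$ we have $0<R\le\frac2{3\pi}$ and
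\begin{equation}\label{eq:R}
0<-R'(s)=\frac{\rho(s)\,(s+2R(s))}{2(1-m(s))}\le\frac2\pi\Big(\frac12+\frac4{3\pi}\Big)<\frac35.
\end{equation}
Thus $R$ has a unique fixed point $s_0\in(0,\frac12)$, and the straight chains
\[
\Gamma_0=\{(2s_0e_\theta,\,0,\,-2s_0e_\theta):\theta\in\real\}
\]
form a circle of equilibria for $\lambda$.

\subsection{Trajectory analysis}
The first proposition is a global self-organization result. It makes no assumption on the trajectories, and the initial prototypes may even coincide.

\begin{prop}\label{prop:organize}
For every neighborhood $U$ of $\Gamma_0$ there is $\eta>0$ such that, if $\Delta(\mu,\lambda)\le\eta$, then a.s. $w(t)\in U$ for all large $t$.
\end{prop}

For a gradient field, some equilibria on such a circle would survive any small perturbation of the potential. Here all of them can be removed.

\begin{prop}\label{prop:nozero}
There are polynomials $q_1,q_2$ and a neighborhood of $\Gamma_0$ such that, for all small $\delta>0$, $\mu_\delta=(1+\delta q_1+\delta^2q_2)\lambda$ is a probability measure and $F_{\mu_\delta}$ has no zero in this neighborhood.
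\end{prop}

\subsection{Almost sure divergence}\label{sect:cycle}
The two propositions lead to our first main result.

\begin{theorem}[Limit cycle]\label{thm:cycle}
For all small $\delta>0$, the equation $\dot w=F_{\mu_\delta}(w)$ has a nonconstant periodic orbit $\Gamma_\delta$, which tends to $\Gamma_0$ as a $C^1$ closed curve when $\delta\to0$. There is $\gamma_\delta>0$ such that, for every $w(0)\in\Gcal^3$ and all steps satisfying Assumption \ref{assum:steps}:
\begin{enumerate}
\item If $\mu=\mu_\delta$, the set of limit points of $\{w(t)\}_{t=0}^\infty$ is a.s. equal to $\Gamma_\delta$.
\item If $\Delta(\mu,\mu_\delta)\le\gamma_\delta$, then (\ref{eq:div}) holds a.s.
\end{enumerate}
\end{theorem}

\subsection{Universality}
We return to an arbitrary number of units. The neighborhood function is subject to one algebraic condition.

\begin{assum}[Unequal neighbors]\label{assum:sigma}
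There are three distinct units $i,j,k$ with $\sigma_{ij}<\sigma_{ik}$ such that the range of $\sigma$ contains a nonnegative vector vanishing exactly on $\{i,j\}$ and a nonnegative vector vanishing exactly on $\{j,k\}$.
\end{assum}

\begin{lemma}\label{lem:examples}
Assumption \ref{assum:sigma} holds for every invertible $\sigma$ that is not constant off the diagonal. On a chain or rectangular grid with at least three units per side, it holds for $\sigma_{il}={\bf 1}_{\{\|i-l\|_\infty\le1\}}$ and for $\sigma_{il}=\exp(-\|i-l\|^2/h^2)$, $h>0$. For these two families there is a seed whose prototypes form an increasing sequence in $\real$ (chain) or a product of two such sequences in $\real^2$ (grid).
\end{lemma}

The response of a probe $\xi$ to a probe $\zeta$ is $S(\xi,\zeta)=\ell_\xi(D^{-1}b_\zeta)$. For CLVQ this kernel is symmetric. With neighbors, two probes on the same border can interact asymmetrically through a third.

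\begin{lemma}\label{lem:asym}
Under Assumption \ref{assum:sigma}, every seed in $\real^p$ can be perturbed arbitrarily little into a seed in $\real^{p+2}$ that has probes $\xi_1=(i,j,x_1)$, $\xi_2=(i,j,x_2)$ and $\zeta=(k,j,x_0)$ with
\[
S(\xi_1,\xi_2)=S(\xi_2,\xi_1),\qquad S(\xi_1,\zeta)S(\zeta,\xi_2)\ne S(\xi_2,\zeta)S(\zeta,\xi_1).
\]
\end{lemma}

This asymmetry produces the term $r\nabla a$ of a Clebsch field. The slow variables come from placing the map at the threshold of a transverse instability, of the kind studied by Ritter and Schulten \cite{RS}. Below, $\real^p$ is identified with $\real^p\times\{0\}\subset\real^d$.

\begin{theorem}[Universality]\label{thm:univ}
Suppose that Assumption \ref{assum:sigma} holds and that $w^\circ$ is a proper equilibrium for some distribution on $\real^p$. Let $f$ be a smooth, compactly supported field on $\real^m$ satisfying (\ref{eq:inward}). Let $T>0$, $\eta\in(0,1)$ and $d=p+m+4$.

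Then there are a ball $\Gcal\subset\real^d$, a law $\mu^\star$ with a positive polynomial density on $\Gcal$, an affine map $\pi:\rdkap\to\real^m$, an open set $\Ocal\subset\Gcal^\kappa$ with $\pi(\Ocal)\supset\{\|x\|\le1-\eta\}$, and constants $c,\gamma>0$ with the following property. Whenever $\Delta(\mu,\mu^\star)\le\gamma$, $\sum_t\varepsilon_t^2\le\gamma$ and $w(0)\in\Ocal$, with probability at least $1-\eta$:
\begin{enumerate}
\item $\|w(t)-w^\circ\|\le\eta$ for all $t\ge0$;
\item $w(t)$ does not converge and $\liminf_t\|F_\mu(w(t))\|>0$;
\item $\pi(w(t))$ follows the flow of $f$, in the sense of (\ref{eq:track}), for all $s\le t$ with $c(\tau_t-\tau_s)\le T$.
\end{enumerate}
\end{theorem}

The dimension $d$ does not depend on the number of units in the examples of Lemma \ref{lem:examples}. The condition $\sum_t\varepsilon_t^2\le\gamma$ holds for a tail of every admissible step sequence. For small $\eta$, statement 1 keeps the prototypes parted, so statement 2 contradicts (\ref{eq:pages}). Together with Proposition \ref{prop:grad} and Lemma \ref{lem:examples}, this gives a classification.

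\begin{cor}
Let $\sigma$ be invertible and admit a proper equilibrium for at least one distribution. Then (\ref{eq:pages}) holds in every dimension, for every positive polynomial density on a ball, every initial state and all admissible steps, if and only if $\sigma$ is constant off the diagonal.
\end{cor}

All our results concern a fixed neighborhood function. They do not address schedules in which $\sigma$ tends to the identity over time.

\subsection{Annex}
{\bf Proof of Lemma \ref{lem:drift}.} {\bf Statement 1.} The martingale part $Z_t$ of $L(w(t))$ has increments $O(\varepsilon_t)$, so it converges a.s. As $L$ is bounded and $\sum\varepsilon_t=\infty$, we have $L(w(s))\le a$ for infinitely many $s$. For large $t$, let $s<t$ be the last such time. Then
\[
L(w(t))\le a+O(\varepsilon_{s+1})+|Z_t-Z_{s+1}|,
\]
and $s\to\infty$ with $t$.

{\bf Statement 2.} The bound on $\|F_\mu\|$ is immediate. The martingale part of $w(t)$ converges a.s. If $w(t)\to w^\star\in K$, the series $\sum\varepsilon_{t+1}F_\mu(w(t))$ therefore converges. But $\ip{F_\mu(w(t))}{F^\star(w^\star)}\ge\frac14\|F^\star(w^\star)\|^2$ for large $t$, which contradicts $\sum\varepsilon_t=\infty$.
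\proofend

{\bf Proof of Proposition \ref{prop:grad}.} Let $s$ be the off-diagonal value and $\bar z$ the mean of $\mu$. Set
\[
V(w)=\frac{1-s}2\int\min_l\|z-w_l\|^2d\mu(z)+\frac s2\sum_l\|w_l-\bar z\|^2.
\]
Using the cells of $w$ to bound the minimum at $w'$ gives
\[
V(w')\le V(w)-\ip{F_\mu(w)}{w'-w}+\tfrac12\|w'-w\|^2.
\]
Taking expectations and summing yields $\sum\varepsilon_{t+1}\|F_\mu(w(t))\|^2<\infty$ a.s. On the event in (\ref{eq:pages}), the trajectory ends in a compact subset of $\Dst$, where $F_\mu$ is uniformly continuous. Its increments are $O(\varepsilon_t)$. Each late time with $\|F_\mu(w(t))\|\ge a>0$ therefore starts a stretch that contributes a fixed positive amount to the series. There are only finitely many such times.
\proofend

{\bf Proof of Lemma \ref{lem:track}.} By compactness, there is $\gamma_1>0$ such that $L_j\le1-\gamma_1$ on $\Ocal$ and $\ip{\nabla L_j}{F_{\mu^\star}}\le-\gamma_1$ on $\Kcal\cap\{L_j\ge1-\gamma_1\}$. For small $\gamma$, (\ref{eq:disc}) gives $\ip{\nabla L_j}{F_\mu}\le0$ on the latter set. It also shows that $F_\mu$ satisfies condition 3 of Definition \ref{def:emul} and the hypothesis of statement 2 of Lemma \ref{lem:drift}.

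Let $t^\star$ be the first exit time from $\Kcal$. As $\varepsilon_t\le\sqrt\gamma$, all moves up to $t^\star$ take place in a fixed compact subset of $\Omega$. For $\psi\in\{L_1,\ldots,L_J,\Pi\}$ and $s\le t\le t^\star$, Taylor's formula gives
\[
\psi(w(t))-\psi(w(s))=\sum_{n=s}^{t-1}\varepsilon_{n+1}\big((d\psi)F_\mu\big)(w(n))+Z^\psi_t-Z^\psi_s+O(\gamma),
\]
where $Z^\psi$ is a martingale, stopped at $t^\star$, with second moments $O(\gamma)$. Fix $\gamma_2=\min(\gamma_1,\eta')/2$. By Doob's inequality, for small $\gamma$, with probability at least $1-\eta$ the terms following the sum have total norm at most $\gamma_2$ for all $\psi,s,t$. We work on this event.

Consider the last time before $t\le t^\star$ at which $L_j\le1-\gamma_1$. It shows that $L_j(w(t))\le1-\gamma_1+O(\sqrt\gamma)+\gamma_2<1$. Hence $t^\star=\infty$, and (\ref{eq:div}) follows from Lemma \ref{lem:drift}.

Put $x_t=\Pi(w(t))$. For $c(\tau_t-\tau_s)\le T$,
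\[
\Big\|x_t-x_s-\sum_{n=s}^{t-1}c\,\varepsilon_{n+1}f(x_n)\Big\|\le\eta'T+\gamma_2.
\]
By compactness, both bounds in condition 3 hold with some $\eta''<\eta'$ in place of $\eta'$, uniformly for small $\gamma$. Decreasing $\gamma_2$ and $\gamma$, we may therefore assume that this error, the initial error $\|x_s-\pi(w(s))\|$, and the discretization error $O(\sqrt\gamma)$ of the exact flow add up to at most $(T+1)\eta'$. The discrete Gronwall lemma then gives
\[
\|x_t-\varphi_{c(\tau_t-\tau_s)}(\pi(w(s)))\|\le(T+1)\eta'e^{\Lambda T}.
\]
Since $\|x_t-\pi(w(t))\|<\eta'$, inequality (\ref{eq:track}) follows.
\proofend

{\bf Proof of Lemma \ref{lem:clebsch}.} Use polar coordinates $(\rho,\theta)$ on the first factor of $\real^2\times\real^m$, and let $\Omega=\{\frac12<\rho<2,\ \|x\|<2\}$. Choose smooth nonzero functions $a_0,\chi_1,\ldots,\chi_m$ on the circle, with pairwise disjoint supports, such that each $\chi_j^2$ has mean $1$. Let $r_0$ be the multiple of $a_0'$ for which $r_0a_0'$ has mean $1$. For small $\beta>0$ define
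\begin{gather*}
a=a_0(\theta)+\sum_jx_j\chi_j(\theta),\qquad r=r_0(\theta)+\beta\sum_jf_j(x)\chi_j(\theta),\\
V=-\tfrac12(\rho-1)^2+\int_0^\theta(1-r_0a_0').
\end{gather*}
These functions are periodic in $\theta$. The flow of $\nabla V+r\nabla a$ is
\[
\dot\rho=1-\rho,\qquad\dot\theta=\rho^{-2}\Big(1+\beta\sum_jx_jf_j\chi_j\chi_j'\Big),\qquad\dot x_j=\beta\chi_j^2f_j(x).
\]
Let $B_j$ be a periodic primitive of $\chi_j^2-1$. Put $\pi=x$ and, as in the method of averaging, $\Pi_j=x_j-\beta B_j(\theta)f_j(x)$. Where $|\rho-1|\le\beta$, we have $\dot\theta=1+O(\beta)$ and
\[
\dot\Pi_j=\beta f_j(x)\big(\chi_j^2-(\chi_j^2-1)\dot\theta\big)+O(\beta^2)=\beta f_j(\Pi)+O(\beta^2).
\]
In view of (\ref{eq:inward}), Definition \ref{def:emul} is satisfied for small $\beta$ with $c=\beta$, $L_1=(\rho-1)^2/\beta^2$, $L_2=\|\Pi\|^2$ and $\Ocal=\{|\rho-1|<\beta/2,\ \|x\|<1-\eta/2\}$. It remains to approximate $V,r,a$, with their gradients, uniformly on $\Kcal$ by polynomials.
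\proofend

{\bf Proof of Lemma \ref{lem:probe}.} For each probe $\xi=(i,j,z)$, add to the seed the image of the measure $\delta G_\xi'(x)\,dx$ on $[-R,R]$ under
\[
x\mapsto z_x=z-\delta x\,\frac{w_i^\circ-w_j^\circ}{\|w_i^\circ-w_j^\circ\|^2}.
\]
Let $w=w^\circ+\delta u$ with $u\in K$. For small $\delta$, only $i$ or $j$ can win $z_x$. Moreover
\[
\tfrac12\|z_x-w_j\|^2-\tfrac12\|z_x-w_i\|^2=\delta\big(\ell_\xi(u)-x+O(\delta)\big),
\]
and this expression is affine in $x$. Thus $i$ wins for $x$ below a threshold $\ell_\xi(u)+O(\delta)$, which is continuous in $u$, and $j$ wins above it. The added measure contributes to the $l$-th component of the mean field the amount
\[
\delta b_{\xi,l}G_\xi(\ell_\xi(u))+\delta\big(\sigma_{jl}G_\xi(R)-\sigma_{il}G_\xi(-R)\big)(z-w_l^\circ)+O(\delta^2).
\]
To cancel the second term, add $\delta G_\xi(-R)(1,z)$ to the pair $(m_i,m_ic_i)$ and subtract $\delta G_\xi(R)(1,z)$ from $(m_j,m_jc_j)$. This also restores the total mass to $1$. The atoms and their masses change by $O(\delta)$, so they remain in their cells with positive mass. The resulting measure $\nu_\delta$ satisfies (\ref{eq:local}).
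\proofend

{\bf Proof of Proposition \ref{prop:organize}.} Here $m_i$ and $M_i$ are computed under $\lambda$, and the constants $c_1,\ldots,c_4\in(0,1)$ do not depend on $\eta$. By (\ref{eq:disc}), $F_\mu$ is given by (\ref{eq:three}) up to $O(\eta)$. Lemma \ref{lem:drift}, applied to $\|w_2\|^2$, shows that $w_2(t)=O(\eta)$ for large $t$. We consider only such times, and absorb the terms $O(\varepsilon_{t+1})$ into $O(\eta)$.

{\bf Separation.} Set
\[
P=\|w_1\|+\|w_3\|,\qquad Q=-\ip{w_1}{w_3},\qquad E=\|w_1-w_3\|.
\]
By (\ref{eq:three}),
\[
\ip{\nabla Q}{F_\lambda}=\ip{M_1}{w_1}+\ip{M_3}{w_3}-(2-m_1-m_3)Q.
\]
The winner at $z$ maximizes $\ip{z}{w_i}-\frac12\|w_i\|^2$. Since $w_2=O(\eta)$, for $l=1,3$ we get
\begin{align*}
\sum_i\ip{M_i}{w_i}&\ge\int\big(\ip{z}{w_l}-\tfrac12\|w_l\|^2\big)_+d\lambda-O(\eta)\\
&\ge\|w_l\|\int\big(\ip{z}{e_0}-\tfrac12\big)_+d\lambda-O(\eta).
\end{align*}
Consequently,
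\begin{equation}\label{eq:dQ}
\text{drift of }Q\ \ge\ c_1P-2Q_+-O(\eta).
\end{equation}

Let $e$ be the unit vector along $w_1-w_3$, chosen arbitrarily if $w_1=w_3$. According as the winner is $1$, $2$ or $3$, the vector $w_1-w_3$ changes by $\varepsilon_{t+1}$ times $z-w_1$, $w_3-w_1$ or $w_3-z$. When $w_1\ne w_3$, we have $\ip ze\ge-P/2$ on $W_1$ and $\ip ze\le P/2$ on $W_3$. In all cases the increment of $E$ is therefore at least
\[
\varepsilon_{t+1}\big(|\ip ze|\,{\bf 1}_{\{z\notin W_2\}}-2P\big).
\]
If $w_1=w_2$, the cell $W_2$ is empty. Otherwise it lies on one side of the bisector of $w_1$ and $w_2$, which passes within $3/5$ of the origin for small $\eta$. So the complement of $W_2$ contains a cap $\{\ip z{e_\theta}>3/5\}$, and
\begin{equation}\label{eq:dE}
\text{drift of }E\ \ge\ c_2-2P-O(\eta).
\end{equation}

By (\ref{eq:dQ}) and (\ref{eq:dE}), the function $Q+c_1E/2$ has drift at least $c_1c_2/4-O(\eta)$ whenever its value is below $c_1c_2/8$. Lemma \ref{lem:drift}, applied to its opposite, shows that its lower limit is at least $c_1c_2/8$. Since $Q+c_1E/2\le P$, we obtain $P\ge c_3$ for large $t$. Now (\ref{eq:dQ}) and the same lemma give $Q\ge c_4$ for large $t$.

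The trajectory thus ends within $O(\eta)$ of the compact set
\[
K_0=\{w\in\Gcal^3:\ w_2=0,\ Q\ge c_4\}.
\]
The prototypes are distinct on $K_0$, so $F_\lambda$ is continuous near it. The two functions used below are smooth near $K_0$, and we extend them smoothly to $\Gcal^3$.

{\bf Straightening.} Let $L=\ip{w_1}{w_3}/(\|w_1\|\|w_3\|)$, and take $w\in K_0$ with $L>-1$. Then $w_1$ and $w_3$ are linearly independent. Let $n_3$ be the component of $w_1/\|w_1\|$ orthogonal to $w_3$, and define $n_1$ symmetrically. By (\ref{eq:three}),
\[
\ip{\nabla L}{F_\lambda}=-\frac{\ip{M_3}{n_1}}{\|w_1\|}-\frac{\ip{M_1}{n_3}}{\|w_3\|}.
\]
Reflection in the line $\real w_3$ preserves $\lambda$ and the distances to $w_2$ and $w_3$. It brings each point with $\ip z{n_3}<0$ strictly closer to $w_1$. It therefore maps $W_1\cap\{\ip z{n_3}<0\}$ into $W_1\cap\{\ip z{n_3}>0\}$.

The image misses a part of positive mass. Indeed, the open segment from $0$ to $w_1$ meets the boundary of $W_1$ at a point whose mirror image is outside the closure of $W_1$. Hence $\ip{M_1}{n_3}>0$. Likewise $\ip{M_3}{n_1}>0$, so $\ip{\nabla L}{F_\lambda}<0$.

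By compactness and Lemma \ref{lem:drift}, for each $\alpha>0$ and all sufficiently small $\eta$, we have $L(w(t))\le-1+\alpha$ for large $t$.

{\bf Lengths.} On $K_0\cap\{L=-1\}$ write $w=(2s_1e_\theta,0,-2s_3e_\theta)$, where $s_l=\|w_l\|/2$. Along $F_\lambda$,
\begin{equation}\label{eq:radial}
\dot s_1=p_1\,(R(s_3)-s_1),\qquad\dot s_3=p_3\,(R(s_1)-s_3),
\end{equation}
with $p_1=1-m(s_3)$ and $p_3=1-m(s_1)$ in $[\frac12,1]$. Put $y_l=s_l-s_0$. By (\ref{eq:R}), the derivative of $\tilde L=\frac12(y_1^2+y_3^2)$ is at most
\[
-p_1y_1^2-p_3y_3^2+\tfrac35(p_1+p_3)|y_1y_3|.
\]
This is negative unless $y_1=y_3=0$, because $\frac35(p_1+p_3)<2\sqrt{p_1p_3}$. Given $\alpha'>0$, compactness and Lemma \ref{lem:drift} thus give $\limsup_t\tilde L(w(t))\le\alpha'$, provided that $\alpha$ and then $\eta$ are small enough. Choosing $\alpha'$, $\alpha$ and $\eta$ in this order places the trajectory in $U$.
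\proofend

{\bf Proof of Proposition \ref{prop:nozero}.} {\bf Choice of the perturbation.} For a function $q$ on the disc let
\[
\Phi_q(\theta,s)=\int(\ip z{e_\theta}-s)_+\,q(z)\,d\lambda(z).
\]
Identify $z$ with a complex number. For $n\in\{3,6\}$ and a complex polynomial $H$, take $q(z)=\operatorname{Re}(z^nH(|z|^2))$. Then $q\lambda$ has zero mass and zero first moment, and
\begin{gather*}
\Phi_q(\theta,s)=\frac1\pi\operatorname{Re}\Big(e^{{\rm i}n\theta}\int_0^1r^{n+1}H(r^2)\,\psi(r,s)\,dr\Big),\\
\psi(r,s)=\int_{-\pi}^{\pi}(r\cos\alpha-s)_+\cos n\alpha\,d\alpha.
\end{gather*}
As $r\downarrow s_0$, the continuous functions $\psi(\cdot,s_0)$ and $\partial_s\psi(\cdot,s_0)$ have exact orders $\alpha_0^3$ and $\alpha_0$, where $\alpha_0=\arccos(s_0/r)$. They are therefore linearly independent. By the Weierstrass theorem, so are the two linear forms in $H$ that they define. Hence $\Phi_q(\cdot,s_0)$ and $\partial_s\Phi_q(\cdot,s_0)$ can be prescribed as arbitrary combinations of $\cos n\theta$ and $\sin n\theta$.

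Choose $q_1$, with $n=3$, so that
\[
a(\theta):=\Phi_{q_1}(\theta,s_0)=\cos3\theta,\qquad b(\theta):=\partial_s\Phi_{q_1}(\theta,s_0)=\sin3\theta.
\]
The polynomial $q_2$, with $n=6$, is chosen at the end. For small $|\delta|$, $\mu_\delta$ is a centered probability measure, and its image under $z\mapsto-z$ is $\mu_{-\delta}$.

{\bf The equilibrium equations.} Write $\Phi=\Phi_{1+\delta q_1+\delta^2q_2}$. Under $\mu_\delta$, the cap $\{\ip z{e_\theta}>s\}$ has mass $-\partial_s\Phi$ and moment $(\Phi-s\partial_s\Phi)e_\theta+(\partial_\theta\Phi)e_{\theta+\pi/2}$. Define
\[
R_\delta=\frac{\sqrt{(\Phi-s\partial_s\Phi)^2+(\partial_\theta\Phi)^2}}{2(1+\partial_s\Phi)},\qquad
A_\delta=\arctan\frac{\partial_\theta\Phi}{\Phi-s\partial_s\Phi}.
\]
Near $\Gamma_0$, the cells $W_1$ and $W_3$ meet the disc in two disjoint caps. By (\ref{eq:three}), a zero of $F_{\mu_\delta}$ there has the form $(2s_1e_{\theta_1},0,-2s_3e_{\theta_3})$, with
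\begin{equation}\label{eq:fixed}
\begin{aligned}
s_3&=R_\delta(\theta_1,s_1),&\theta_3&=\theta_1+A_\delta(\theta_1,s_1),\\
s_1&=R_{-\delta}(\theta_3,s_3),\qquad&\theta_1&=\theta_3+A_{-\delta}(\theta_3,s_3).
\end{aligned}
\end{equation}

{\bf Expansion.} Write $R_\delta=R+\delta R^{(1)}+O(\delta^2)$ and $A_\delta=\delta A^{(1)}+\delta^2A^{(2)}+O(\delta^3)$. Put $N_0=N(s_0)=2s_0(1-m(s_0))$. By (\ref{eq:R}),
\[
k:=-R'(s_0)=3s_0^2\rho(s_0)/N_0\in(0,\tfrac35).
\]
Using $N'(s)=-s\rho(s)$, we find at $s=s_0$
\begin{gather*}
R^{(1)}=\frac{s_0(a-3s_0b)}{N_0},\qquad A^{(1)}=\frac{a'}{N_0},\qquad
\partial_sA^{(1)}=\frac1{N_0}\Big(b'+\frac{k\,a'}{3s_0}\Big),\\
A^{(2)}=\frac{\partial_\theta\Phi_{q_2}}{N_0}-\frac{a'(a-s_0b)}{N_0^2}.
\end{gather*}
These functions are now evaluated at $(\theta_1,s_0)$. As $R$ is a contraction, (\ref{eq:fixed}) first shows that $s_1-s_0$, $s_3-s_0$ and $\theta_3-\theta_1$ are $O(\delta)$. It then gives, up to $O(\delta^2)$,
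\[
s_1-s_0=-\frac{\delta R^{(1)}}{1-k},\qquad s_3-s_0=\frac{\delta R^{(1)}}{1-k},\qquad\theta_3-\theta_1=\delta A^{(1)}.
\]
Adding the two angular equations yields
\begin{equation}\label{eq:B}
0=A_\delta(\theta_1,s_1)+A_{-\delta}(\theta_3,s_3)=\delta^2B(\theta_1)+O(\delta^3),
\end{equation}
uniformly in $\theta_1$, where
\[
B=-A^{(1)}\partial_\theta A^{(1)}-\frac2{1-k}R^{(1)}\partial_sA^{(1)}+2A^{(2)}.
\]
The means over the circle of $ab'$ and $a'b$ are $\frac32$ and $-\frac32$. Those of $aa'$, $bb'$, $a'a''$ and $\partial_\theta\Phi_{q_2}$ vanish. The mean of $B$ is thus
\[
\bar B=-\frac{3s_0}{N_0^2}\Big(\frac{1+k}{1-k}+1\Big)=-\frac{6s_0}{(1-k)N_0^2}\ne0.
\]
Apart from $2\partial_\theta\Phi_{q_2}/N_0$, the function $B$ is a sum of products of two third harmonics. This sum is $\bar B$ plus a sixth harmonic. We choose $q_2$ to cancel that harmonic. Then $B\equiv\bar B$, and (\ref{eq:B}) is impossible for small $\delta>0$.
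\proofend

{\bf Proof of Theorem \ref{thm:cycle}.} Near $\Gamma_0$ the cell borders in the disc are two disjoint chords, so $F_{\mu_\delta}(w)$ is smooth in $(w,\delta)$. We compute the spectrum of the Jacobian of $F_\lambda$ on $\Gamma_0$. The equation $\dot w_2=-w_2$ gives the eigenvalue $-1$ twice. On $\{w_2=0\}$ use the coordinates of (\ref{eq:fixed}), and put $p_0=1-m(s_0)$. The linearized radial equations are those of (\ref{eq:radial}), with eigenvalues $p_0(-1\pm k)$. The linearized angular equations are
\[
\dot\theta_1=p_0(\theta_3-\theta_1),\qquad\dot\theta_3=p_0(\theta_1-\theta_3),
\]
with eigenvalues $0$ and $-2p_0$. All five eigenvalues transverse to $\Gamma_0$ are negative.

We use the persistence theorem for normally hyperbolic manifolds (Fenichel \cite{FEN}, Hirsch et al.~\cite[Theorem 4.1]{HPS}), in the following form. A compact manifold of zeros of a smooth field, whose transverse eigenvalues have negative real parts, has an arbitrarily small compact neighborhood $U$ with this property: for every sufficiently $C^1$-close field, the largest invariant subset of $U$ is a $C^1$-close diffeomorphic copy of the manifold. This provides $U$ and a closed curve $\Gamma_\delta$. By Proposition \ref{prop:nozero}, we may assume that $F_{\mu_\delta}$ has no zero in $U$. So $\Gamma_\delta$ is a single periodic orbit.

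Let $\eta$ correspond to $U$ in Proposition \ref{prop:organize}, and take $\delta$ so small that $\Delta(\mu_\delta,\lambda)\le\eta/2$. If $\Delta(\mu,\mu_\delta)\le\eta/2$, the trajectory a.s. ends in $U$. Statement 2 follows from (\ref{eq:disc}) and Lemma \ref{lem:drift}.

For statement 1 we use the limit set theorem of Bena\"im \cite{BEN1}. Consider a bounded sequence with increments $\varepsilon_{t+1}(F(w(t))+u_{t+1}+o(1))$, where $F$ is Lipschitz, $\varepsilon_t\to0$, $\sum\varepsilon_t=\infty$ and $\sum\varepsilon_tu_t$ converges. Its limit set is nonempty, compact and invariant under the flow of $F$. Take for $F$ a smooth, compactly supported field equal to $F_{\mu_\delta}$ on $U$, and for $u_t$ the martingale differences. The limit set is then a.s. an invariant subset of $U$. It is contained in $\Gamma_\delta$, and hence equal to it.
\proofend

{\bf Proof of Lemma \ref{lem:examples}.} If each row of a symmetric matrix is constant off the diagonal, all these constants agree. Otherwise there are distinct $i,j,k$ with $\sigma_{ij}<\sigma_{ik}$. For invertible $\sigma$ the condition on the range is automatic. Gaussian matrices are positive definite, so they are covered.

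For the two-neighbor chain take $(i,j,k)=(1,3,2)$. When $\kappa=3$, $\sigma$ is invertible. When $\kappa\ge4$, the required vectors are
\[
v=\sigma(2,-2,1,\ldots,1)^\top,\qquad v'=\sigma(2,-1,-1,2,\ldots,2)^\top.
\]
The grid matrix is a tensor product $\sigma\otimes\tilde\sigma$ of two chain matrices. Put $e=\sigma{\bf 1}$ and $\tilde e=\tilde\sigma{\bf 1}$. The vector $\tilde v+\tilde v'$ vanishes only at unit $3$. So the units $(1,3),(3,3),(2,3)$ and the vectors
\[
v\otimes\tilde e+e\otimes(\tilde v+\tilde v'),\qquad v'\otimes\tilde e+e\otimes(\tilde v+\tilde v')
\]
satisfy the assumption.

We build seeds with equal masses. For the two-neighbor chain, $c_l=l$ gives $w^\circ=(\frac32,2,\ldots,\kappa-1,\kappa-\frac12)$. For the Gaussian chain, let $P$ be $\sigma$ with its rows normalized to sum to $1$. The ratio $P_{l+1,i}/P_{l,i}$ is strictly increasing in $i$. So $P$ maps each nondecreasing sequence $c$ with $c_1=0$ and $c_\kappa=1$ to a strictly increasing sequence in $(0,1)$. By Brouwer's theorem, one such $c$ satisfies $c_l=(Pc)_l$ for $1<l<\kappa$. It defines a seed with $w^\circ=Pc$. Finally, a product of two seeds is a seed for the tensor product.
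\proofend

{\bf Proof of Lemma \ref{lem:asym}.} Let $\sigma\beta$ and $\sigma\beta'$ be the two vectors of Assumption \ref{assum:sigma}. For small $h>0$, replace $c_l$ by $(c_l,h\beta_l/m_l,h\beta_l'/m_l)$. This is again a seed, with prototypes
\[
w_l=\big(w_l^\circ,\ h(\sigma\beta)_l/D_l,\ h(\sigma\beta')_l/D_l\big).
\]
The first new coordinate vanishes for $i,j$ and is positive for all other units. Moving the midpoint of $w_i,w_j$ far enough in the negative direction of that axis gives a probe $(i,j,x)$. The second axis gives a probe $(k,j,x_0)$. In each case the admissible points form a nonempty open subset of the bisecting hyperplane.

Translate so that $w_j=0$. The new coordinates show that $w_i$ and $w_k$ are linearly independent. Since $p+2\ge3$, we can choose $x_0$ outside their span. Let $\xi=(i,j,x)$ and $\zeta=(k,j,x_0)$, and put
\[
A=\frac{\sigma_{ik}-\sigma_{ij}}{D_i},\quad B=\frac{1-\sigma_{jk}}{D_j},\quad
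A'=\frac{\sigma_{ik}-\sigma_{jk}}{D_k},\quad B'=\frac{1-\sigma_{ij}}{D_j}.
\]
Note that $A>0$ and $B'>0$. Using $\ip x{w_i}=\frac12\|w_i\|^2$ and $\ip{x_0}{w_k}=\frac12\|w_k\|^2$, we get
\begin{align*}
S(\xi,\zeta)&=(A+B)\ip x{x_0}+A\big(\tfrac12\|w_i\|^2-\ip{x_0}{w_i}\big),\\
S(\zeta,\xi)&=(A'+B')\ip x{x_0}+A'\big(\tfrac12\|w_k\|^2-\ip x{w_k}\big).
\end{align*}
On the hyperplane where $x$ varies, the functions $1$, $\ip x{x_0}$ and $\ip x{w_k}$ are linearly independent. The first response has a nonzero constant term, because $x_0$ is strictly closer to $w_j$ than to $w_i$. It has no term in $\ip x{w_k}$. The second response either has such a term or equals $B'\ip x{x_0}$.

The two responses are therefore linearly independent functions of $x$. This gives $x_1,x_2$ satisfying the required inequality. Lastly,
\[
S(\xi_1,\xi_2)=(1-\sigma_{ij})\Big(\frac{\ip{x_1-w_i}{x_2-w_i}}{D_i}+\frac{\ip{x_1}{x_2}}{D_j}\Big)
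\]
is symmetric in $x_1,x_2$.
\proofend

{\bf Proof of Theorem \ref{thm:univ}.} Let $n=m+2$ and let $\eta'$ be as in Lemma \ref{lem:track}. By Lemma \ref{lem:clebsch}, some polynomial field $g=\nabla V+r\nabla a$ on $\real^n$ $\eta'$-emulates $f$. Denote its trap, initial set and speed by $\Kcal_g$, $\Ocal_g$ and $c_g$. Take a seed in $\real^{p+2}$ as in Lemma \ref{lem:asym}, with prototype vector $\tilde w$ within $\eta/2$ of $w^\circ$. Abbreviate $\ell_{\xi_\alpha},b_{\xi_\alpha}$ to $\ell_\alpha,b_\alpha$, for $\alpha=1,2$.

{\bf Choice of the gains.} On $(\real^{p+2})^\kappa$ let
\[
A=-D+h_0\,b_\zeta\ell_\zeta+h_1(b_1\ell_1+b_2\ell_2),\qquad
\Sigma_{\alpha\alpha'}=-\ell_\alpha(A^{-1}b_{\alpha'}).
\]
For small $h_0,h_1$ the matrix $A$ is stable, meaning that its eigenvalues have negative real parts. At $h_1=0$,
\[
\Sigma_{\alpha\alpha'}=S(\xi_\alpha,\xi_{\alpha'})+h_0\,S(\xi_\alpha,\zeta)S(\zeta,\xi_{\alpha'})+O(h_0^2).
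\]
By Lemma \ref{lem:asym}, we can fix $h_0>0$ and then $h_1>0$ so that $\Sigma_{12}\ne\Sigma_{21}$. Define
\[
r_1=a,\quad r_2=\frac r{\Sigma_{12}-\Sigma_{21}},\quad
V_0=V-\tfrac12\Sigma_{11}r_1^2-\tfrac12\Sigma_{22}r_2^2-\Sigma_{21}r_1r_2.
\]
Then
\begin{equation}\label{eq:g}
\sum_{\alpha,\alpha'}\Sigma_{\alpha\alpha'}\,r_{\alpha'}\nabla r_\alpha+\nabla V_0=g.
\end{equation}
We also put $\beta_l=\sigma_{il}-\sigma_{jl}$ and $h_*=D_iD_j/((1-\sigma_{ij})(D_i+D_j))$.

{\bf Choice of the probes.} Let $N$ exceed the degrees of $r_1,r_2,V_0$. Let $E$ be the grid $\{-N,\ldots,N\}^n$, scaled so that
\[
\frac{h_1}{\#E}\sum_{y\in E}yy^\top=\frac{h_*}2I.
\]
For $q\le N$, the functions $(x+\ip ys)^q$, $y\in E$, span the homogeneous polynomials of degree $q$ in $(x,s)\in\real\times\real^n$. Indeed, a linear form that annihilates them defines a polynomial in $y$ of degree at most $N$ vanishing on $E$. This polynomial is zero, so the form annihilates every monomial. (This is a classical fact about ridge functions; see Pinkus \cite{PIN}.) There are thus univariate polynomials $P_{\alpha,y},Q_y$ with
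\[
\sum_{y\in E}P_{\alpha,y}(x+\ip ys)=x\,r_\alpha(s),\qquad\sum_{y\in E}Q_y(x+\ip ys)=\tfrac12V_0(s).
\]
For a small parameter $\omega>0$, let
\[
G_{\alpha,y}(x)=\frac{h_1}{\#E}\,x+\omega P_{\alpha,y}'(x)+\omega^2Q_y'(x).
\]
Differentiating the two identities in $x$ and in $s$ gives
\begin{align*}
\sum_yG_{\alpha,y}(x+\ip ys)&=h_1x+\omega r_\alpha(s),\\
\sum_yy\,G_{\alpha,y}(x+\ip ys)&=\tfrac12h_*s+\omega x\nabla r_\alpha(s)+\tfrac12\omega^2\nabla V_0(s).
\end{align*}

Regard the seed as a seed in $\real^d=\real^{p+2}\times\real^n$, and write displacements as $(u,v)$. Attach $G_{\alpha,y}$ to the probe $(i,j,(x_\alpha,y))$, and the function $x\mapsto h_0x$ to the probe $(k,j,(x_0,0))$. With $s=v_i-v_j$, the limit field in (\ref{eq:local}) is
\begin{equation}\label{eq:model}
\dot u=Au+\omega\sum_\alpha b_\alpha r_\alpha(s),\qquad
\dot v_l=-D_lv_l+\beta_l(h_*s+Z),
\end{equation}
where $Z=\omega\sum_\alpha\ell_\alpha(u)\nabla r_\alpha(s)+\omega^2\nabla V_0(s)$.

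{\bf Slow and fast variables.} Consider the linear map $v\mapsto(-D_lv_l+\beta_lh_*s)_l$, one coordinate of $\real^n$ at a time. Its eigenvalues are $-D_l$ for $l\ne i,j$, and those of its block on $\{i,j\}$. By the choice of $h_*$, this block has zero determinant and trace $-(D_i^2+D_j^2)/(D_i+D_j)$. So $0$ is a simple eigenvalue and all others are negative.

A null vector is $\psi_l=h_*\beta_l/D_l$, and $\psi_i-\psi_j=1$. Put
\[
X=c_0\Big(\frac{v_i}{D_i}-\frac{v_j}{D_j}\Big),\qquad c_0=\Big(\frac{\psi_i}{D_i}-\frac{\psi_j}{D_j}\Big)^{-1}>0.
\]
Then $\dot X=(c_0/h_*)Z$, and $\{X=0\}$ is the stable subspace of the linear map. Define $Y=(Y_1,Y_2)$, with $Y_2$ in this subspace, by
\[
u=\omega\Big(Y_1-A^{-1}\sum_\alpha b_\alpha r_\alpha(X)\Big),\qquad v=(\psi_lX)_l+\omega Y_2.
\]
The pair $(X,Y)$ is a smooth global system of coordinates. For $X\in\Kcal_g$ and $\|Y\|\le1$, we have $s=X+O(\omega)$ and
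\[
\ell_\alpha(u)=\omega\Big(\sum_{\alpha'}\Sigma_{\alpha\alpha'}r_{\alpha'}(X)+\ell_\alpha(Y_1)\Big).
\]
By (\ref{eq:g}), system (\ref{eq:model}) becomes
\[
\dot X=\frac{c_0\,\omega^2}{h_*}\big(g(X)+O(\|Y\|+\omega)\big),\qquad\dot Y=\mathcal AY+O(\omega),
\]
where $\mathcal A$ is a stable matrix independent of $\omega$.

Let $\mathcal Q$ be a positive definite quadratic form whose derivative along $\dot Y=\mathcal AY$ is $-\|Y\|^2$. On $\{\mathcal Q=\omega\}$, $\|Y\|$ has order $\sqrt\omega$, so $\dot{\mathcal Q}=-\|Y\|^2+O(\omega\|Y\|)<0$ for small $\omega$. It follows that (\ref{eq:model}) $\eta'$-emulates $f$ for small $\omega$, with
\[
\Kcal=\{X\in\Kcal_g,\ \mathcal Q(Y)\le\omega\},\quad
\Ocal=\{X\in\Ocal_g,\ \mathcal Q(Y)<\omega/2\},\quad c=\frac{c_gc_0\omega^2}{h_*}.
\]
The maps $L_j,\Pi,\pi$ are those of $g$ composed with the linear map $X$, with $\mathcal Q/\omega$ added to the $L_j$.

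{\bf Conclusion.} In the variables $(u,v)$, the traps $\Kcal$ lie in the interior of a ball $K$ that does not depend on $\omega$. Choose $R$ so that $|\ell_\xi|<R$ on $K$ for all our probes. Then fix $\omega$ so small that, in addition, every $G_{\alpha,y}$ is increasing on $[-R,R]$.

By Lemma \ref{lem:probe}, for small $\delta$ the field $F_{\nu_\delta}$ $\eta'$-emulates $f$, with trap $\tilde w+\delta\Kcal$. This trap lies in $\Dst$ and within $\eta$ of $w^\circ$. For a probability density $\phi$ supported near $0$,
\[
F_{\nu_\delta*\phi}(w)=\int F_{\nu_\delta}(w_1-y,\ldots,w_\kappa-y)\,\phi(y)\,dy.
\]
Since $F_{\nu_\delta}$ is continuous near the trap, emulation survives when the support of $\phi$ is small enough.

Choose a ball $\Gcal$ whose interior contains the support of $\nu_\delta*\phi$ and the prototypes of every state in the trap. Approximate the density of $\nu_\delta*\phi$ in $L^1(\Gcal)$ by a positive polynomial density. By (\ref{eq:disc}), the mean field of the resulting law $\mu^\star$ still $\eta'$-emulates $f$. Lemma \ref{lem:track} now gives the three statements.
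\proofend

\end{document}
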